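\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
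\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Integrality of the topological charge]{Integrality of the topological charge\\ on noncommutative four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B34; 46L87, 47A53, 81T75}
\keywords{Moyal space, gauge fields of finite action, index theory}

\begin{abstract}
K. Uhlenbeck proved in \cite{Uhl85} that a gauge field on $\rr^4$ with square integrable curvature has an integral Chern number. On the Moyal deformation of $\rr^4$, integrality has been obtained for instantons and for fields that are assumed to be gauge trivial at infinity. In this paper we prove that every smooth gauge field of finite action on this space is gauge trivial at infinity, in a Sobolev sense, and has integral charge. No field equation and no decay of the potential are assumed. We show that the bounded solutions of the covariant Laplace equation assemble into a Fredholm operator whose index is the charge, up to a fixed sign. We then classify the fields of finite action up to gauge transformations and Sobolev perturbations, and obtain a global gauge theorem for fields of small action, with constants independent of the rank and of the deformation.
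\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The gauge fields of finite action on $\rr^4$ fall into sectors labelled by the number $\frac{1}{8\pi^2}\int \mathrm{tr}(F\wedge F)$. That this number is an integer whenever $F\in L^2$ is a theorem of K. Uhlenbeck \cite{Uhl85}, which builds on her construction of good gauges on balls where the curvature is small \cite{Uhl82}.

N. Nekrasov and A. Schwarz \cite{NeSc98} extended the ADHM construction of instantons to the Moyal space $\rr^4_\theta$, whose coordinates satisfy $[x_\mu,x_\nu]=i\theta_{\mu\nu}$. The charge of their solutions was found to be an integer in \cite{CKT02} and \cite{Sak03}. The relation between instantons and ADHM data is studied further in \cite{KKO01} and \cite{HaNa13}, and for formal deformations in \cite{MaSa09}. All of this work concerns solutions of the anti-self-duality equation.

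The earlier work closest to ours is that of Schwarz \cite{Sch01}. He recalls that on ordinary $\rr^4$ finite action amounts to gauge triviality at infinity, and on $\rr^4_\theta$ he adopts the latter as a boundary condition. It takes the form
\begin{equation}\label{eq:schwarz}
\na_\mu=U\circ\pa_\mu\circ U^*+(1-UU^*)\circ\pa_\mu+\sigma_\mu ,
\end{equation}
where $U$ is an isometry with finite dimensional cokernel and $\sigma_\mu$ decays. The idea of reading the index of such an operator as a charge also appears in \cite{HaMo01}.

This raises the question whether finiteness of the action, by itself, implies a representation like \eqref{eq:schwarz} and the integrality of the charge. To our knowledge the question has remained open, and the purpose of this paper is to answer it affirmatively. The classical proof is not available: a connection on $\rr^4_\theta$ cannot be restricted to a ball, dilations change $\theta$, and there is no inversion which brings infinity to a finite point.

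\subsection{Outline of the method}
We obtain the gauge from a linear equation. Let $L=\na^*\na$ be the Laplacian of a connection of rank $N$. We show that $Lw=0$ has exactly $N$ independent bounded solutions and that, suitably normalised, they are the columns of an operator which is unitary modulo compact operators. Fixing a gauge with a Laplacian is an old idea: compare the harmonic coordinates at infinity of \cite{Bar86} and the lattice Laplacian gauge of \cite{ViWi92}.

The difficulty is to find any bounded solution at all, since there is no asymptotic frame to perturb. We extract the solutions from the rescaled heat operators $8\pi t\,e^{-tL}$ as $t\to\infty$, using two Hilbert--Schmidt estimates. The first compares $e^{-tL}$ with a Gaussian average of parallel transports. Neither operator is compact, but their difference tends to zero in Hilbert--Schmidt norm. This shows that a certain density has mean value $N$ at the length scale $\sqrt t$. The second estimate, combined with Hardy's inequality, shows that little of this mean value is lost between the scale $\sqrt t$ and a large fixed scale.

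Once the gauge has been found, a homotopy argument reduces the charge to that of a finite rank projection.

\subsection{The general formalism for connections}\label{ss:form}
Let $\theta$ be an invertible real antisymmetric $4\times4$ matrix and let $x_1,\dots,x_4$ be the Schr\"odinger representation of $[x_\mu,x_\nu]=i\theta_{\mu\nu}$ on $\cF=L^2(\rr^2)$. Put
\[
p_\mu:=-\sum_\nu(\theta^{-1})_{\mu\nu}x_\nu,\qquad V_y:=e^{iy\cdot p},\qquad \alpha_y(a):=V_yaV_y^*\qquad (y\in\rr^4).
\]
Then $\alpha_y(x_\mu)=x_\mu+y_\mu$ and $[p_\mu,p_\nu]=-i(\theta^{-1})_{\mu\nu}$. The generators of $\alpha$ are the derivations $\pa_\mu=i[p_\mu,\cdot\,]$. The integral is the trace
\[
\tau:=c_\theta\Tr,\qquad c_\theta:=(2\pi)^2|\Pf\theta| ,
\]
and $L^r$ denotes the Schatten class with norm $\|a\|_r=\tau((a^*a)^{r/2})^{1/r}$. The operator norm is written $\|a\|$ and the norm of a vector is written $|\eta|$.

Let $\cB$ be the algebra of bounded operators $a$ on $\cF$ for which $y\mapsto\alpha_y(a)$ is smooth in norm, and put $\|a\|_{C^k}:=\max_{|\beta|\le k}\|\pa^\beta a\|$. Under Weyl quantisation $\cB$ corresponds to the smooth functions on $\rr^4$ which are bounded together with all their derivatives. Matrices over $\cB$ will be called \emph{smooth}. We write $\cS$ for the span of the rank one operators $|\xi\rangle\langle\eta|$ with $\xi,\eta$ Schwartz functions, and also for matrices over this span.

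Fix $N\ge1$ and let $\cH:=\cF^N$. As in \cite{Sch01}, a \emph{connection} of rank $N$ is given by skew-adjoint elements $A_1,\dots,A_4\in M_N(\cB)$. It acts on smooth matrices $u$ with $N$ rows by $\na_\mu u:=\pa_\mu u+A_\mu u$, and its curvature is $F_{\mu\nu}:=[\na_\mu,\na_\nu]\in M_N(\cB)$. The gauge transformations are the unitaries in $M_N(\cB)$. We stress that $A_\mu$ need not decay.

\begin{dfn}
A connection has \emph{finite action} when $\|F\|_2^2:=\sum_{\mu<\nu}\|F_{\mu\nu}\|_2^2<\infty$. Its \emph{charge} is then the real number
\[
Q(\na):=\frac1{8\pi^2}\tau(F\wedge F)=\frac1{4\pi^2}\tau\big(F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}\big).
\]
\end{dfn}

\begin{dfn}\label{d:triv}
A \emph{trivialisation at infinity} of $\na$ is a partial isometry $U\in M_N(\cB)$ with finite dimensional kernel and cokernel such that
\[
\na_\mu U\in L^4\quad\text{and}\quad\na_\mu\na_\nu U\in L^2\qquad\text{for all }\mu,\nu .
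\]
\end{dfn}

For such a $U$ the identity \eqref{eq:schwarz} holds with $\sigma_\mu\equiv(\na_\mu U)U^*$ modulo $\cS$. Thus $\sigma_\mu\in L^4$ and $\pa_\nu(U^*\sigma_\mu U)\in L^2$. Our definition departs from that of \cite{Sch01} in two ways: $U$ may have a kernel, and decay is measured in scale invariant Sobolev norms instead of by a pointwise power law. The examples in Appendix I explain both choices.

\subsection{The main results and plan of the paper}
Our main result is Theorem \ref{t:main}. It says that a connection has finite action if and only if it has a trivialisation at infinity $U$, and that then
\[
Q(\na)=\sgn(\Pf\theta)\cdot\Ind U\in\mathbb Z .
\]
This may also be read as a stability property of the Stone--von Neumann theorem. The operators $X_\mu=p_\mu-iA_\mu$ satisfy $[X_\mu,X_\nu]=[p_\mu,p_\nu]-F_{\mu\nu}$. If these canonical relations hold modulo $L^2$, then $X_\mu U-Up_\mu\in L^4$.

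Section \ref{s:prelim} contains inequalities for the Laplacian of an arbitrary connection. The two Hilbert--Schmidt estimates are proved in Section \ref{s:hs}. In Section \ref{s:frame} we use them to determine the bounded harmonic sections (Theorem \ref{t:frame}). Section \ref{s:inv} deals with the homotopy invariance of the charge. In Section \ref{s:main} we prove Theorem \ref{t:main}, show that the charge is a complete invariant (Corollary \ref{c:class}), and establish the gauge theorem for small action (Theorem \ref{t:small}). Appendix I contains examples and Appendix II the general facts about smooth operators that we need. Degenerate $\theta$ and unbounded potentials are not treated.

\section{Preliminaries on the connection Laplacian}\label{s:prelim}
In this Section $\na$ is any connection of rank $N$. Its curvature need not be square integrable.

We use the following standard facts, see \cite{Fol89}. Weyl quantisation is a unitary map $L^2(\rr^4)\to L^2$ which carries translations to $\alpha$. For $a$ of trace class on $\cF$ and $f\in L^1(\rr^4)\cap L^2(\rr^4)$,
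\begin{equation}\label{eq:moyal}
\int\alpha_y(a)\,dy=\tau(a)\cdot1\ \text{ weakly},\qquad \Big\|\int f(y)V_y\,dy\Big\|_2^2=c_\theta^2\int|f(y)|^2dy .
\end{equation}
The harmonic oscillator $h:=\sum_\mu p_\mu^2$ is invertible, and its number of eigenvalues below $r^2$ is asymptotic to a positive multiple of $r^4$. In particular $h^{-2}$ is Hilbert--Schmidt.

Let $G_t(y):=(4\pi t)^{-2}e^{-|y|^2/4t}$, so that $\|G_t\|_{L^2}=(8\pi t)^{-1}$. Put $\Delta:=\sum_\mu\pa_\mu^2$ and $e^{t\Delta}a:=\int G_t(y)\alpha_y(a)\,dy$. For a vector $\xi$ put $\xi_y:=V_y^*\xi$. If $u\in L^2$ is an $N\times l$ matrix and $\xi\in\cF^l$ is a unit vector, then \eqref{eq:moyal} gives
\begin{equation}\label{eq:iso}
\int|u\xi_y|^2\,dy\le\|u\|_2^2 ,\qquad\text{with equality when } l=1 .
\end{equation}

Let $\cE\cong L^2(\rr^4)^N$ be the space of Hilbert--Schmidt operators $\cF\to\cH$ with the norm $\|\cdot\|_2$. Its Sobolev spaces are denoted $H^k$, and the elements of $H^\infty:=\bigcap_kH^k$ are smooth. The \emph{connection Laplacian}
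\[
L:=-\sum_\mu\na_\mu^2
\]
is a perturbation of $-\Delta$ by lower order terms with smooth coefficients. It is therefore selfadjoint on $H^2$, with $\bigcap_k\mathrm{Dom}(L^k)=H^\infty$ and $\|L^{1/2}u\|_2^2=\|\na u\|_2^2:=\sum_\mu\|\na_\mu u\|_2^2$. Let $P_\la:=1_{[0,\la]}(L)$ and $P_\infty:=1$. These operators act on $N\times l$ matrices column by column.

Operators on $\cH$ act on $\cE$ by left multiplication. The Hilbert--Schmidt norm of an operator \emph{on} $\cE$ is written $\|\cdot\|_\HS$. Constants $C$ may depend on $\theta$, $N$ and $A$, and any dependence on further parameters is shown by a subscript.

\subsection{Parallel transport}
Let $Z_y:=\exp(\sum_\mu y_\mu(ip_\mu+A_\mu))$, which is a unitary on $\cH$. The unitary $T_y:=\exp(y\cdot\na)$ on $\cE$ is then given by
\[
T_yu=Z_y\,u\,V_y^* .
\]
The Dyson series shows that $y\mapsto Z_yV_y^*$ is a smooth map into $M_N(\cB)$ whose derivatives grow at most exponentially in each norm $\|\cdot\|_{C^k}$. Hence $T_y$ preserves $H^\infty$ and may be differentiated there.

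\begin{lemma}\label{l:transport}
On $H^\infty$ we have $\frac{\pa}{\pa y_\mu}T_y=(\na_\mu+\Phi_\mu(y))T_y$, where
\[
\Phi_\mu(y):=\sum_\nu y_\nu\int_0^1(1-s)\,Z_{sy}F_{\nu\mu}Z_{sy}^*\,ds .
\]
Moreover $\sum_\mu y_\mu\Phi_\mu(y)=0$.
\end{lemma}
\begin{proof}
By Duhamel's formula the derivative equals $\int_0^1T_{sy}\na_\mu T_{-sy}\,ds\cdot T_y$. The first claim follows because $\frac d{ds}T_{sy}\na_\mu T_{-sy}=\sum_\nu y_\nu Z_{sy}F_{\nu\mu}Z_{sy}^*$. The second follows from the antisymmetry of $F$.
\end{proof}

\begin{lemma}\label{l:planch}
Let $f$ be a continuous rapidly decreasing map from $\rr^4$ to the Hilbert--Schmidt operators on $\cH$. Then
$\big\|\int f(y)T_y\,dy\big\|_\HS^2=\int\|f(y)\|_2^2\,dy$.
\end{lemma}
\begin{proof}
On $\cE=\cH\otimes\overline{\cF}$ the operator is $\int f(y)Z_y\otimes\overline{V_y}\,dy$. Apply the second identity in \eqref{eq:moyal} to each matrix entry of $f(y)Z_y$ in an orthonormal basis of $\cH$, and sum.
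\end{proof}

\subsection{Sobolev and Hardy inequalities}
We start from the identity
\begin{equation}\label{eq:shift}
|(T_vu)\xi_y|=|u\xi_{y+v}| .
\end{equation}
It leads to a version of the diamagnetic inequality \cite{HSU77}.

\begin{lemma}\label{l:heat}
For every $N\times l$ matrix $u\in L^2$ and every $k$,
\[
\|e^{-tL}u\|\le(8\pi t)^{-1}\|u\|_2\quad(t>0),\qquad
\|e^{-tL}u\|_{C^k}\le C_k\,t^{-1}\|u\|_2\quad(t\ge\tfrac12).
\]
In particular $L$ has trivial kernel.
\end{lemma}
\begin{proof}
The operator $\exp(t\na_\mu^2)$ is a Gaussian average of the $T_v$ with $v$ on the $\mu$-th axis. By \eqref{eq:shift} and the Trotter product formula,
\[
|(e^{-tL}u)\xi|\le\int G_t(y)\,|u\xi_y|\,dy .
\]
The first estimate follows from the Cauchy--Schwarz inequality and \eqref{eq:iso}.

For $\kappa>0$ the operator $\pa_\mu(\kappa-\Delta)^{-1}$ is convolution with a kernel of $L^1$ norm $C\kappa^{-1/2}$. For smooth $v$ we therefore have
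\[
\|\pa_\mu v\|_{C^k}\le C_k\,\kappa^{-1/2}\big(\|Lv\|_{C^k}+\kappa\|v\|_{C^k}+\|v\|_{C^{k+1}}\big).
\]
Taking $\kappa$ large gives $\|v\|_{C^{k+1}}\le C_k(\|Lv\|_{C^k}+\|v\|_{C^k})$, and by induction $\|v\|_{C^k}\le C_k\sum_{j\le k}\|L^jv\|$. For $v=e^{-tL}u$ the first estimate and the spectral theorem give $\|L^jv\|\le C_jt^{-1-j}\|u\|_2$. This proves the second estimate.
\end{proof}

The proof of the next Lemma is the spectral splitting argument of \cite{ChXu97} and \cite{Rum10}, with singular values in place of the values of a function.

\begin{lemma}\label{l:sob}
For every $N\times l$ matrix $u\in H^1$ and every $\la>0$,
\[
\|P_\la u\|\le\la^{1/2}\|\na u\|_2\qquad\text{and}\qquad\|u\|_4^2\le\sqrt6\,\|\na u\|_2^2 .
\]
\end{lemma}
\begin{proof}
Put $K:=\|\na u\|_2$. For $v=(P_r-P_{r/4})u$, Lemma \ref{l:heat} with $t=1/r$ gives $\|v\|\le\frac{e\,r}{8\pi}\|v\|_2\le\frac e{4\pi}r^{1/2}K$. Summing over $r=4^{-j}\la$, $j\ge0$, gives the first inequality. It implies that the singular values of $u$ satisfy
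\[
c_\theta\sum_j\big(s_j(u)-\la^{1/2}K\big)_+^2\le\|(1-P_\la)u\|_2^2 .
\]
Integration over $\la\in(0,\infty)$ yields $\|u\|_4^4/(6K^2)\le K^2$.
\end{proof}

Let $\dot H$ be the completion of $H^1$ in the norm $\|\na u\|_2$. By Lemma \ref{l:sob} it maps continuously into $L^4$, and pairing with $\cS$ shows that this map is injective. For a bounded operator $b$ we put
\[
\Gamma(b):=\int_0^\infty e^{s\Delta}(b^*b)\,ds
\]
whenever the integral converges strongly.

\begin{lemma}\label{l:hardy}
If $b\in\dot H$ then $\Gamma(b)$ is a compact operator and $\|\Gamma(b)\|\le\frac1{4\pi^2}\|\na b\|_2^2$.
\end{lemma}
\begin{proof}
Let first $b\in H^1$, let $\xi$ be a unit vector and put $f(y):=|b\xi_y|$. By \eqref{eq:shift} we have $|\pa_\mu f(y)|\le|(\na_\mu b)\xi_y|$ almost everywhere. Hardy's inequality in $\rr^4$ and \eqref{eq:iso} give
\[
\inn{\xi,\Gamma(b)\xi}=\frac1{4\pi^2}\int\frac{f(y)^2}{|y|^2}\,dy\le\frac1{4\pi^2}\sum_\mu\int|\pa_\mu f|^2\,dy\le\frac1{4\pi^2}\|\na b\|_2^2 .
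\]
Since $\|e^{s\Delta}(b^*b)\|\le\min\{\|b\|^2,(4\pi s)^{-2}\|b\|_2^2\}$, the integral defining $\Gamma(b)$ converges in norm, so $\Gamma(b)$ is compact. The inequality extends to $\dot H$ by Fatou's lemma. As $b\mapsto\inn{\xi,\Gamma(b)\xi}^{1/2}$ is a seminorm, it follows that $\Gamma$ is norm continuous on $\dot H$. Hence compactness extends as well.
\end{proof}

\subsection{Densities}
From now on $\xi\in\cF$ is a fixed Schwartz function of norm one. For a bounded operator $\Psi$ on $\cE$ and an orthonormal basis $(\phi_j)$ of $\cE$, define
\[
n_\Psi(z):=\sum_j|(\Psi\phi_j)\xi_z|^2\qquad\text{and}\qquad\|\Psi\|_*:=\sup_{\|\phi\|_2\le1}\|\Psi\phi\|_{C^5},
\]
where the value $\infty$ is allowed. Then $\int n_\Psi=\|\Psi\|_\HS^2$ by \eqref{eq:iso}, and $\|\Psi B\|_*\le\|\Psi\|_*\|B\|$ for bounded $B$. Lemma \ref{l:heat} gives
\begin{equation}\label{eq:star}
\|e^{-tL}\|_*\le C/t\quad(t\ge\tfrac12),\qquad\|P_m\|_*+\|\na_\mu P_m\|_*\le Cm\quad(0<m\le2).
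\end{equation}
For $s>0$ let $\rho_s:=c_\theta^{-1}\int G_s(z)\,|\xi_z\rangle\langle\xi_z|\,dz$, acting diagonally on $\cH$. By \eqref{eq:moyal},
\begin{equation}\label{eq:rho}
\tau(\rho_s)=N\qquad\text{and}\qquad0\le\rho_s\le(4\pi s)^{-2}.
\end{equation}

\begin{lemma}\label{l:dens}
Suppose that $\Psi$ has range in $H^\infty$. Then, for all $z$, all $s>0$ and all Hilbert--Schmidt operators $a$ on $\cH$,
\begin{enumerate}
\item $n_\Psi(z)\le C\|\Psi\|_*^2$;
\item $\|a\Psi\|_\HS\le C\|a\|_2\|\Psi\|_*$;
\item $\big|\int G_s\,n_\Psi-\|\rho_s^{1/2}\Psi\|_\HS^2\big|\le Cs^{-1/2}\|\Psi\|_*^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u_j=\Psi\phi_j$, with entries $u_j^1,\dots,u_j^N$, and put
\[
\omega(z,z'):=c_\theta^{-1}\sum_{i=1}^N\sum_j|\inn{\xi_{z'},u_j^i\xi_z}|^2 .
\]
The inner sum is the squared norm of the functional $\phi\mapsto\inn{\xi_{z'},(\Psi\phi)^i\xi_z}$. By Lemma \ref{l:decay},
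\[
\omega(z,z')\le C\|\Psi\|_*^2\,(1+|z-z'|)^{-10}.
\]
Since $\int|\xi_z\rangle\langle\xi_z|\,dz=c_\theta$, we have $n_\Psi(z)=\int\omega(z,z')\,dz'$. This proves (1).

For $\eta\in\cH$ put $f(z'):=(\sum_i|\inn{\xi_{z'},\eta^i}|^2)^{1/2}$, so that $\int f^2=c_\theta|\eta|^2$. Inserting the same resolution of the identity twice, and using the inequalities of Minkowski and Young, we get
\[
\sum_j|u_j^*\eta|^2\le C\int\Big(\int\omega(z,z')^{1/2}f(z')\,dz'\Big)^2dz\le C\|\Psi\|_*^2|\eta|^2 .
\]
This proves (2), because $\|a\Psi\|_\HS^2=\tau(a^*a\sum_ju_ju_j^*)$.

Finally $\|\rho_s^{1/2}\Psi\|_\HS^2=\iint G_s(z')\,\omega(z,z')\,dz\,dz'$, whereas $\int G_sn_\Psi$ is the same integral with $G_s(z)$ in place of $G_s(z')$. So (3) follows from $\|G_s(\cdot+y)-G_s\|_{L^1}\le C|y|s^{-1/2}$.
\end{proof}

\section{Two Hilbert--Schmidt estimates}\label{s:hs}
We now bring in the curvature.

\begin{assu}\label{a:finite}
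The connection $\na$ has finite action.
\end{assu}

\emph{We keep this Assumption in the present Section and in the next one.}

\subsection{The heat operator at large times}
Put $K_t:=\int G_t(y)T_y\,dy$. For a flat connection this is exactly $e^{-tL}$.

\begin{prop}\label{p:heat}
The operator $e^{-tL}-K_t$ is Hilbert--Schmidt on $\cE$, and
\[
\lim_{t\to\infty}\|e^{-tL}-K_t\|_\HS=0 .
\]
\end{prop}
\begin{proof}
Let $R_\mu(s):=\int G_s(y)\Phi_\mu(y)T_y\,dy$. The gradient of $G_s$ is parallel to $y$, so $\sum_\mu\pa_\mu G_s\cdot\Phi_\mu=0$. Two integrations by parts and Lemma \ref{l:transport} therefore give, on $H^\infty$,
\[
\frac{dK_s}{ds}=\int\Delta G_s(y)\,T_y\,dy=-\sum_\mu\na_\mu\int\pa_\mu G_s(y)\,T_y\,dy=-LK_s+\sum_\mu\na_\mu R_\mu(s).
\]
Since $K_s\to1$ strongly as $s\to0$, it follows that
\begin{equation}\label{eq:duh}
K_t-e^{-tL}=\sum_\mu\int_0^te^{-(t-s)L}\,\na_\mu R_\mu(s)\,ds .
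\end{equation}

For a bounded operator $a$ on $\cH$, Lemma \ref{l:planch} and a change of variables give
\begin{equation}\label{eq:rem}
s\,\|aR_\mu(s)\|_\HS^2=\int G_1(y)^2\,\big\|a\,s^{-1/2}\Phi_\mu(s^{1/2}y)\big\|_2^2\,dy .
\end{equation}
As $\|\Phi_\mu(y)\|_2\le C|y|$, we obtain $\|R_\mu(s)\|_\HS\le Cs^{-1/2}$. For fixed $y$, the maps $b\mapsto Z_{ry}bZ_{ry}^*$, $r\in\rr$, form a unitary group on $L^2$. By the mean ergodic theorem, $s^{-1/2}\Phi_\mu(s^{1/2}y)$ converges in $L^2$ as $s\to\infty$, say to $\Phi^\infty_\mu(y)$.

Let $\ep>0$. By dominated convergence there is a finite rank projection $q$ on $\cH$ with $\int G_1^2\,\|(1-q)\Phi_\mu^\infty\|_2^2\,dy<\ep^2$ for all $\mu$. Then \eqref{eq:rem} gives
\[
\limsup_{s\to\infty}s^{1/2}\|(1-q)R_\mu(s)\|_\HS\le\ep .
\]

On $\cE$ the operator $e^{-rL}\na_\mu$ has norm at most $r^{-1/2}$. For $r\ge1$, Lemma \ref{l:heat} gives $\|q\na_\mu e^{-rL}u\|_2\le C\|q\|_2\,r^{-1}\|u\|_2$. Hence $e^{-rL}\na_\mu q$ has norm at most $C_qr^{-3/4}$ for all $r>0$. By \eqref{eq:duh},
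\begin{align*}
\|K_t-e^{-tL}\|_\HS&\le C_q\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds\\
&\quad+\sum_\mu\int_0^t(t-s)^{-1/2}\|(1-q)R_\mu(s)\|_\HS\,ds .
\end{align*}
The first term is a multiple of $t^{-1/4}$. The substitution $s=t\sigma$ and dominated convergence show that the second has upper limit at most $4\pi\ep$. Since $\ep$ was arbitrary, the Proposition follows.
\end{proof}

\subsection{Derivatives of low energy sections}
For a flat connection $\na_\mu$ commutes with $P_m$. The next result controls the failure of this at finite action, uniformly as $m\to0$. For $0<m\le1$ and $2m\le\la\le\infty$ put $\Pi_m:=m^{-1}P_m$ and
\[
B_\mu(m,\la):=L^{1/2}(P_\la-P_{2m})\na_\mu\Pi_m,\qquad\beta(m,\la):=\max_\mu\|B_\mu(m,\la)\|_\HS .
\]

\begin{prop}\label{p:comm}
We have
\[
\sup_{0<m\le1}\beta(m,\infty)<\infty\qquad\text{and}\qquad\lim_{\la\to0}\ \sup_{0<m\le\la/2}\beta(m,\la)=0 .
\]
\end{prop}
\begin{proof}
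On smooth matrices we have the operator identity
\begin{equation}\label{eq:J}
[L,\na_\mu]=J_\mu:=\sum_\nu\big(F_{\mu\nu}\circ\na_\nu+\na_\nu\circ F_{\mu\nu}\big).
\end{equation}
Write $P':=P_\la-P_{2m}$. The bounded operator $B=B_\mu(m,\la)$ then satisfies
\[
B=(L^{-1}P')\,B\,(LP_m)+L^{-1/2}P'J_\mu\Pi_m .
\]
The last term is Hilbert--Schmidt by Lemma \ref{l:dens}(2) and \eqref{eq:star}. The product of the norms of $L^{-1}P'$ and $LP_m$ is at most $\frac12$. Iterating the equation, we see that $B$ is Hilbert--Schmidt and that
\begin{equation}\label{eq:sylv}
\|B_\mu(m,\la)\|_\HS\le2\,\|L^{-1/2}P'J_\mu\Pi_m\|_\HS .
\end{equation}

Let $\ep>0$. Write $F_{\mu\nu}=F'_{\mu\nu}+F''_{\mu\nu}$ with $F'_{\mu\nu}\in\cS$ and $\|F''_{\mu\nu}\|_2\le\ep$, and split $J_\mu=J'_\mu+J''_\mu$ accordingly.

The coefficients of $J'_\mu=\sum_\nu(2F'_{\mu\nu}\na_\nu+[\na_\nu,F'_{\mu\nu}])$ lie in $\cS$. So $J'_\mu=qJ'_\mu$ for a finite rank projection $q$ on $\cH$, and $\|J'_\mu\Pi_m\|_\HS\le C_\ep$ by Lemma \ref{l:dens}(2) and \eqref{eq:star}. By Lemma \ref{l:sob} the operator $qL^{-1/2}P'$ on $\cE$ has norm at most $\min\{\la^{1/2}\|q\|_2,\,2\|q\|_4\}$. Therefore
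\[
\|L^{-1/2}P'J'_\mu\Pi_m\|_\HS\le C_\ep\min\{1,\la^{1/2}\}.
\]

The contribution of $J''_\mu$ is a sum of terms of three kinds. With $a=F''_{\mu\nu}$ they satisfy
\begin{align*}
\|L^{-1/2}P'\na_\nu\,a\,\Pi_m\|_\HS&\le\|a\Pi_m\|_\HS\le C\ep,\\
\|L^{-1/2}P'a\,P_{2m}\na_\nu\Pi_m\|_\HS&\le(2m)^{-1/2}\,\|aP_{2m}\|_\HS\,m^{-1/2}\le C\ep,\\
\|L^{-1/2}P'a\,(1-P_{2m})\na_\nu\Pi_m\|_\HS&\le\sqrt6\,\ep\,\beta(m,\infty).
\end{align*}
The first two lines use Lemma \ref{l:dens}(2) and \eqref{eq:star}. The third uses the bound $|\tau(u^*av)|\le\sqrt6\,\|a\|_2\|\na u\|_2\|\na v\|_2$, which follows from H\"older's inequality and Lemma \ref{l:sob}. Thus \eqref{eq:sylv} gives
\[
\beta(m,\la)\le C\ep\,\big(1+\beta(m,\infty)\big)+C_\ep\min\{1,\la^{1/2}\}.
\]
Taking $\la=\infty$ and $C\ep\le\frac12$ proves the first claim. Letting $\la\to0$ and then $\ep\to0$ proves the second.
\end{proof}

\section{Existence of harmonic frames}\label{s:frame}
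A \emph{harmonic section} is a smooth column $v\in\cB^N$ with $Lv=0$. The following Proposition is the central step of the paper.

\begin{prop}\label{p:exist}
There are $N$ harmonic sections $w_1,\dots,w_N$, linearly independent over $\cc$, such that $\na_\mu w_i\in\dot H$ for all $\mu$ and $i$.
\end{prop}
\begin{proof}
We shall choose parameters $\Lambda\ge1$ and $\delta,\la,s_0>0$, in this order, and then let $t\to\infty$. Put $m:=\Lambda/t$ and
\[
\Psi_t:=8\pi t\,e^{-tL}P_m=\Pi_m\cdot8\pi\Lambda e^{-tL},\qquad n_t:=n_{\Psi_t}.
\]
By \eqref{eq:star} and Lemma \ref{l:dens}(1) we have $\|\Psi_t\|_*\le C$ and $n_t\le C$.

\emph{Step 1: the mean of $n_t$ at scale $\sqrt{\delta t}$.}
Write $\chi:=\rho_{\delta t}^{1/2}$. By Lemma \ref{l:planch} and \eqref{eq:rho},
\[
\|\chi\cdot8\pi tK_t\|_\HS^2=N\qquad\text{and}\qquad8\pi t\,\|\chi\|\le2/\delta .
\]
Proposition \ref{p:heat} therefore gives $\|\chi\cdot8\pi t\,e^{-tL}\|_\HS^2\to N$. By Lemma \ref{l:dens}(2),
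\[
\|\chi\cdot8\pi t\,e^{-tL}(1-P_m)\|_\HS^2\le e^{-\Lambda}\|\chi\cdot8\pi t\,e^{-tL/2}\|_\HS^2\le Ce^{-\Lambda}.
\]
Fix $\Lambda$ so that this is at most $\frac1{20}$. Lemma \ref{l:dens}(3) now shows that, for every $\delta>0$,
\begin{equation}\label{eq:large}
\liminf_{t\to\infty}\int G_{\delta t}\,n_t\ge N-\tfrac1{20}.
\end{equation}

\emph{Step 2: descent to a fixed scale.}
For smooth $u$ we have
\begin{equation}\label{eq:boch}
\Delta(u^*u)=2\sum_\mu(\na_\mu u)^*\na_\mu u-u^*Lu-(Lu)^*u .
\end{equation}
Apply $e^{r\Delta}$ to this identity with $u=\Psi_t\phi_j$, take the expectation in $\xi$, integrate over $s_0\le r\le\delta t$ and sum over $j$. The result is
\begin{equation}\label{eq:loss}
\int(G_{\delta t}-G_{s_0})\,n_t\le2\int_{s_0}^{\delta t}\!\int G_r\Big(\sum_\mu n_{\na_\mu\Psi_t}+\sqrt{n_t\,n_{L\Psi_t}}\Big)\,dz\,dr .
\end{equation}
For $t$ so large that $2m\le\la$, decompose $\na_\mu\Psi_t=Y_0+Y_1+Y_2$, where
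\[
Y_0:=P_{2m}\na_\mu\Psi_t,\qquad Y_1:=(P_\la-P_{2m})\na_\mu\Psi_t,\qquad Y_2:=(1-P_\la)\na_\mu\Psi_t .
\]
Then $n_{\na_\mu\Psi_t}\le3(n_{Y_0}+n_{Y_1}+n_{Y_2})$, and we estimate the resulting contributions to \eqref{eq:loss} in turn.

By \eqref{eq:star} we have $\|Y_0\|_*\le C_\Lambda t^{-1/2}$ and $\|L\Psi_t\|_*\le C_\Lambda t^{-1}$. By Lemma \ref{l:dens}(1), these two terms contribute at most $C_\Lambda\delta$. Fix $\delta$ so that this is at most $\frac1{20}$.

By Lemma \ref{l:hardy},
\[
\int_0^\infty\!\int G_r\,n_{Y_1}\,dz\,dr=\sum_j\inn{\xi,\Gamma(Y_1\phi_j)\xi}\le\frac1{4\pi^2}\|L^{1/2}Y_1\|_\HS^2\le C_\Lambda\,\beta(m,\la)^2 .
\]
By Proposition \ref{p:comm} we may fix $\la$ so that the terms $Y_1$ contribute at most $\frac1{20}$.

The same Proposition gives $\int n_{Y_2}=\|Y_2\|_\HS^2\le C_\Lambda/\la$. Since $G_r\le(4\pi r)^{-2}$, the terms $Y_2$ contribute at most $C_\Lambda/(\la s_0)$. Fix $s_0$ so that this is at most $\frac1{20}$.

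Together with \eqref{eq:large} this shows that $\int G_{s_0}n_t\ge N-\frac14$ for all large $t$. The $n_t$ are uniformly bounded and $s_0$ is fixed. Hence there are points $z_t$, all in one ball, with
\[
n_t(z_t)\ge N-\tfrac12 .
\]

\emph{Step 3: passage to the limit.}
Define $E_t:\cE\to\cH$ by $E_t\phi:=(\Psi_t\phi)\xi_{z_t}$. The first estimate of Lemma \ref{l:heat} gives $\|E_t\|\le1$, and
\[
\Tr(E_tE_t^*)=n_t(z_t)\ge N-\tfrac12 .
\]
Since $p_\mu u=up_\mu-i\pa_\mu u$ and $\|\Psi_t\|_*\le C$, the operators $h^2E_t$ are uniformly bounded. As $h^{-2}$ is Hilbert--Schmidt, there is a sequence $t\to\infty$ along which $z_t\to z$ and $E_tE_t^*$ converges in trace norm to an operator $D$. We have $0\le D\le1$ and $\Tr D>N-1$, so $D$ has rank at least $N$.

Choose $\eta_1,\dots,\eta_N\in\cH$ with $D\eta_1,\dots,D\eta_N$ linearly independent, and put $u_{t,i}:=\Psi_tE_t^*\eta_i$. By Lemma \ref{l:heat} these columns are bounded in every norm $\|\cdot\|_{C^k}$, and $\|Lu_{t,i}\|\to0$. By Lemma \ref{l:ascoli} a subsequence converges $*$-strongly, with all derivatives, to harmonic sections $w_i$. They are linearly independent because $w_i\xi_z=D\eta_i$.

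Finally, $P_{2m}\na_\mu u_{t,i}\to0$ in operator norm by the estimate for $Y_0$, while $(1-P_{2m})\na_\mu u_{t,i}$ is bounded in $\dot H$ by Proposition \ref{p:comm}. Taking a weak limit in $\dot H$ gives $\na_\mu w_i\in\dot H$.
\end{proof}

To see that these sections form a frame at infinity we need to understand the flat case.

\begin{lemma}\label{l:flat}
Let $\na'$ be a flat connection of rank $N$ and let $w\in M_N(\cB)$ be an isometry with $\na'w=0$. Then $w$ is unitary.
\end{lemma}
\begin{proof}
Let $A'_\mu$, $T'_y$ and $Z'_y$ be associated with $\na'$. By Lemma \ref{l:transport} the operator $T'_{-sy}T'_{v+sy}$ is independent of $s$, so $T'_yT'_v=T'_{y+v}$. This means that $Z'$ satisfies the same Weyl relations as $V$. By the Stone--von Neumann theorem, $Z'$ is equivalent to a direct sum of $N'\le\infty$ copies of $V$.

The generators of $Z'$ are $p_\mu-iA'_\mu$. The square roots of the forms $\sum_\mu|(p_\mu-iA'_\mu)\eta|^2$ and $\sum_\mu|p_\mu\eta|^2$ on $\cH$ differ by at most $c|\eta|$ for some constant $c$. Let $d(r)$ be the number of eigenvalues of $h$ on $\cF$ below $r^2$. The min-max principle gives $N'd(r)\le Nd(r+c)$, and hence $N'\le N$.

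The equation $\na'w=0$ says that $Z'_yw=wV_y$. Thus $w$ is an isometric intertwiner from $N$ copies of an irreducible representation into $N'\le N$ copies. It must be onto.
\end{proof}

We can now describe all the harmonic sections.

\begin{thm}\label{t:frame}
Let $\na$ be a connection of rank $N$ and finite action. Then its harmonic sections form a complex vector space of dimension $N$. There is a basis of this space which, written as the columns of $w\in M_N(\cB)$, has the following properties:
\begin{enumerate}
\item $\na_\mu w\in\dot H$, so that $\na_\mu w\in L^4$ and $\na_\mu\na_\nu w\in L^2$;
\item $1-w^*w=2\sum_\mu\Gamma(\na_\mu w)$;
\item $1-w^*w$ and $1-ww^*$ are compact.
\end{enumerate}
The matrix $w$ is unique up to right multiplication by a constant unitary matrix.
\end{thm}
\begin{proof}
We begin with a general remark. Let $u$ be a smooth matrix with $Lu=0$. By \eqref{eq:boch} the bounded family $e^{s\Delta}(u^*u)$ increases, as $s\to\infty$, to
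\begin{equation}\label{eq:gram}
\gamma(u):=u^*u+2\sum_\mu\Gamma(\na_\mu u).
\end{equation}
Since $\|G_s(\cdot+y)-G_s\|_{L^1}\to0$, this limit is invariant under $\alpha$. It is therefore a matrix of scalars. As $\gamma(u)\ge u^*u$, it is positive definite if the columns of $u$ are linearly independent.

Let $u$ have the columns given by Proposition \ref{p:exist} and put $w:=u\gamma(u)^{-1/2}$. Then (1) and (2) hold, $\|w\|\le1$, and $1-w^*w$ is compact by Lemma \ref{l:hardy}.

For $1-ww^*$ we use limit operators, as in \cite{RRS04}. Let $z_j\to\infty$. By Lemma \ref{l:ascoli} we may pass to a subsequence along which $\alpha_{z_j}(A_\mu)\to A'_\mu$ and $\alpha_{z_j}(w)\to w'$ $*$-strongly with all derivatives. The translates of a compact operator tend to zero $*$-strongly, and $F_{\mu\nu}$, $\na_\mu w$ and $1-w^*w$ are compact. Hence the limit connection $\na'$ is flat and $w'$ is an isometry with $\na'w'=0$. By Lemma \ref{l:flat}, $\alpha_{z_j}(1-ww^*)\to1-w'w'^*=0$. The sequence $(z_j)$ was arbitrary, so $1-ww^*$ is compact by Lemma \ref{l:compact}. This proves (3).

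Let now $v$ be any harmonic section. The remark, applied to the matrix $(w,v)$, shows that $e^{s\Delta}(w^*v)$ converges strongly to a column of scalars. After subtracting a combination of the columns of $w$ from $v$, we may suppose that $b:=w^*v$ satisfies $e^{s\Delta}b\to0$ strongly. We must show that $v=0$.

By (3) the operator $v^*v-b^*b$ is compact, so $\gamma(v)=\lim_s\inn{\xi,e^{s\Delta}(b^*b)\xi}$. The Gaussian Poincar\'e inequality for $y\mapsto\alpha_y(b)\xi$ gives
\[
\inn{\xi,e^{s\Delta}(b^*b)\xi}\le|(e^{s\Delta}b)\xi|^2+4s\sum_\mu\inn{\xi,e^{s\Delta}\big(a_\mu^*a_\mu+(\na_\mu v)^*\na_\mu v\big)\xi},
\]
where we have written $\pa_\mu b=a_\mu+w^*\na_\mu v$ with $a_\mu:=(\na_\mu w)^*v\in L^4$. Since $a_\mu^*a_\mu\in L^2$, Lemma \ref{l:heat} for the trivial connection gives
\[
s\,\|e^{s\Delta}(a_\mu^*a_\mu)\|\le\|e^{s\Delta/2}(a_\mu^*a_\mu)\|_2\to0 .
\]
By \eqref{eq:gram} the function $s\mapsto\sum_\mu\inn{\xi,e^{s\Delta}((\na_\mu v)^*\na_\mu v)\xi}$ is integrable, so it is $o(1/s)$ along a sequence $s\to\infty$. Thus $\gamma(v)=0$ and $v=0$.

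Any other basis has the form $wc$ with $c\in GL_N(\cc)$, and (3) forces $c^*c=1$.
\end{proof}

\section{Invariance properties of the charge}\label{s:inv}
In this Section we compute the charge of a connection from a trivialisation at infinity. This requires connections on slightly more general modules.

Let $E$ be a smooth projection and let $a_\mu=Ea_\mu E$ be smooth and skew-adjoint. In the notation of differential forms, the connection $E\circ\pa_\mu+a_\mu$ on the range of $E$ has curvature
\[
F^a=E\,dE\wedge dE+E(da)E+a\wedge a .
\]
When $F^a\in L^2$ we write $Q(E,a):=\frac1{8\pi^2}\tau(F^a\wedge F^a)$.

\begin{lemma}\label{l:finite}
If $q\in\cS$ is a projection, then $Q(q,0)=-\sgn(\Pf\theta)\cdot\rk q$.
\end{lemma}
\begin{proof}
We have $q\,\pa_\mu q\,\pa_\nu q=qp_\mu(1-q)p_\nu q$. In terms of the finite matrices $b_\mu:=qp_\mu q$, the curvature is therefore
\[
F^0_{\mu\nu}=-i(\theta^{-1})_{\mu\nu}\,q-[b_\mu,b_\nu].
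\]
The terms of $\Tr(F^0\wedge F^0)$ containing one commutator vanish by cyclicity of the trace. Those containing two commutators sum to zero by cyclicity and the Jacobi identity. Hence
\[
\tau(F^0\wedge F^0)=-2c_\theta\Pf(\theta^{-1})\rk q=-8\pi^2\sgn(\Pf\theta)\rk q .\qedhere
\]
\end{proof}

The next Lemma extends the usual Chern--Weil argument \cite{Con80} to perturbations in the scale invariant Sobolev space.

\begin{lemma}\label{l:homotopy}
Let $E=1_N\oplus q$ with $q\in\cS$ a projection. If $a_\mu\in L^4$ and $\pa_\nu a_\mu\in L^2$ for all $\mu,\nu$, then $Q(E,a)=Q(q,0)$.
\end{lemma}
\begin{proof}
By H\"older's inequality, $F^a\in L^2$ depends continuously on $a$ in the norm $\sum_\mu\|a_\mu\|_4+\sum_{\mu,\nu}\|\pa_\nu a_\mu\|_2$. Compression by $E$ is continuous in this norm, because $\pa_\nu E\in\cS$. By Lemma \ref{l:density} we may thus suppose that $a_\mu\in\cS$.

Let $d_t$ be the covariant exterior derivative of the connection $E\circ\pa+ta$ on endomorphisms. The Bianchi identity gives
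\[
\frac d{dt}\tau(F^{ta}\wedge F^{ta})=2\tau(d_ta\wedge F^{ta})=2\tau\big(d_t(a\wedge F^{ta})\big).
\]
The coefficients $b$ of $a\wedge F^{ta}$ lie in $\cS$ and satisfy $b=EbE$. For such $b$ we have $\tau(E(\pa_\mu b)E+t[a_\mu,b])=\tau(\pa_\mu b)=0$. So the derivative vanishes and $Q(E,a)=Q(E,0)=Q(q,0)$.
\end{proof}

\begin{prop}\label{p:index}
If a connection $\na$ has a trivialisation at infinity $U$, then it has finite action and $Q(\na)=\sgn(\Pf\theta)\cdot\Ind U$.
\end{prop}
\begin{proof}
The projections $q_0:=1-U^*U$ and $q_1:=1-UU^*$ are smooth and of finite rank, so they lie in $\cS$ by Lemma \ref{l:ideal}. The action is finite because
\[
F_{\mu\nu}=(\na_\mu\na_\nu U-\na_\nu\na_\mu U)U^*+F_{\mu\nu}q_1 .
\]
Consider the partial isometry
\[
g:=\begin{pmatrix}U&q_1\\q_0&0\end{pmatrix},\qquad g^*g=1_N\oplus q_1=:E,\qquad gg^*=1_N\oplus q_0 .
\]
It pulls the connection $\na_\mu\oplus(q_0\circ\pa_\mu)$ back to $E\circ\pa_\mu+a_\mu$, where
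\[
a_\mu=g^*\big(\pa_\mu g+(A_\mu\oplus0)g\big)E\equiv(U^*\na_\mu U)\oplus0\quad\text{modulo }\cS .
\]
Here $U^*\na_\mu U\in L^4$ and $\pa_\nu(U^*\na_\mu U)=(\na_\nu U)^*\na_\mu U+U^*\na_\nu\na_\mu U\in L^2$. Lemma \ref{l:homotopy} therefore gives
\[
Q(\na)+Q(q_0,0)=Q(E,a)=Q(q_1,0).
\]
Since $\Ind U=\rk q_0-\rk q_1$, the result follows from Lemma \ref{l:finite}.
\end{proof}

\section{Trivialisation at infinity and integrality}\label{s:main}
Combining the two previous Sections gives our main result.

\begin{thm}\label{t:main}
Let $\theta$ be invertible and let $\na$ be a connection of rank $N$ on $\rr^4_\theta$. Then $\na$ has finite action if and only if it has a trivialisation at infinity. In this case
\[
\frac1{8\pi^2}\tau(F\wedge F)=\sgn(\Pf\theta)\cdot\Ind U=\sgn(\Pf\theta)\cdot\Ind w ,
\]
where $U$ is any trivialisation at infinity and $w$ is the harmonic frame of Theorem \ref{t:frame}. In particular, the charge of every connection of finite action is an integer.
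\end{thm}
\begin{proof}
In view of Proposition \ref{p:index} it remains to show that, when the action is finite, there is a trivialisation at infinity with the same index as $w$.

By Theorem \ref{t:frame}(3) the operator $w$ is Fredholm. Its polar part has the same kernel and cokernel and equals $U=wf(w^*w)$, where $f(\zeta)=\zeta^{-1/2}$ near the nonzero spectrum of $w^*w$ and $f=0$ near $0$. By Theorem \ref{t:frame}(1) and H\"older's inequality, $w^*w$ has first derivatives in $L^4$ and second derivatives in $L^2$. The formula
\[
\pa_\mu(\zeta-w^*w)^{-1}=(\zeta-w^*w)^{-1}\,\pa_\mu(w^*w)\,(\zeta-w^*w)^{-1}
\]
and the Cauchy integral show that $f(w^*w)$ is smooth and has the same two properties. By the Leibniz rule, $\na_\mu U\in L^4$ and $\na_\mu\na_\nu U\in L^2$.
\end{proof}

The charge is the only invariant, in the following sense.

\begin{cor}\label{c:class}
Two connections $\na^0,\na^1$ of rank $N$ and finite action have the same charge if and only if there is a gauge transformation $g$ such that
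\[
g^*\circ\na^1_\mu\circ g=\na^0_\mu+a_\mu\qquad\text{with}\qquad a_\mu\in L^4,\quad[\na^0_\nu,a_\mu]\in L^2 .
\]
In this case all the connections $\na^0+ta$, $t\in[0,1]$, have finite action.
\end{cor}
\begin{proof}
Let $U_0,U_1$ be trivialisations at infinity of $\na^0,\na^1$. If $a$ is as stated, then $U_0$ is a trivialisation at infinity of every $\na^0+ta$. So these connections have finite action and the same charge.

Conversely, suppose that the charges, and hence the indices, agree. After adding elements of $\cS$ we may suppose that $U_0,U_1$ are both isometries or both coisometries. In the first case put $g:=U_1U_0^*+v$, where $v\in\cS$ is a partial isometry from $\ker U_0^*$ onto $\ker U_1^*$. In the second case put $g:=U_1vU_0^*$, where $v\in1+\cS$ is a unitary taking $\ker U_0$ onto $\ker U_1$. Then $g$ is a gauge transformation and, modulo $\cS$,
\[
a_\mu\equiv U_0\big(U_1^*\na^1_\mu U_1-U_0^*\na^0_\mu U_0\big)U_0^* .
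\]
The required properties follow from Definition \ref{d:triv} and H\"older's inequality.
\end{proof}

Our last result is a counterpart of the gauge theorem of \cite{Uhl82}. The gauge is the one determined by $w$, and we do not claim that it satisfies the Coulomb condition.

\begin{thm}\label{t:small}
There is a constant $C_0$, independent of $\theta$ and $N$, with the following property. For every connection with $\|F\|_2\le\frac17$ there is a gauge transformation $U$ such that the transformed potential $A'_\mu=U^*\na_\mu U$ satisfies
\[
\|A'_\mu\|_4+\|\pa_\nu A'_\mu\|_2\le C_0\|F\|_2\qquad\text{for all }\mu,\nu .
\]
\end{thm}
\begin{proof}
Let $w$ be the harmonic frame. Put $b_\mu:=\na_\mu w$ and $I:=\sum_\mu\|\na b_\mu\|_2^2$. By \eqref{eq:J} we have $Lb_\mu=J_\mu w$. This equation may be tested against elements of $\cS$, and then by density against $b_\mu\in\dot H$. Using $\na_\mu b_\nu-\na_\nu b_\mu=F_{\mu\nu}w$, $\|w\|\le1$ and Lemma \ref{l:sob}, we get
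\[
I=\sum_{\mu<\nu}\|F_{\mu\nu}w\|_2^2+\sum_{\mu,\nu}\tau(b_\mu^*F_{\mu\nu}b_\nu)\le\|F\|_2^2+\sqrt{12}\,\|F\|_2\,I .
\]
As $\sqrt{12}/7<\frac12$, it follows that $I\le2\|F\|_2^2$.

By Theorem \ref{t:frame}(2) and Lemma \ref{l:hardy}, the operator $\kappa:=1-w^*w$ satisfies $\|\kappa\|\le\pi^{-2}\|F\|_2^2<\frac12$. So $w$ is injective. Moreover $|Q(\na)|\le\|F\|_2^2/(8\pi^2)<1$, so $\Ind w=0$ by Theorem \ref{t:main}. Thus $w$ is invertible and $U:=w(1-\kappa)^{-1/2}$ is a gauge transformation.

The norms $\|\na_\mu w\|_4$, $\|\na_\nu\na_\mu w\|_2$, $\|\pa_\mu\kappa\|_4$ and $\|\pa_\nu\pa_\mu\kappa\|_2$ are all bounded by absolute multiples of $\|F\|_2$. Differentiating the binomial series for $(1-\kappa)^{-1/2}$ term by term and applying H\"older's inequality gives the same bound for $\|\na_\mu U\|_4$ and $\|\na_\nu\na_\mu U\|_2$. The estimate for $A'$ follows.
\end{proof}

\section{Appendix I: Examples}
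We show that every sector is nonempty, also for $N=1$, and that the exponent $2$ in Definition \ref{d:triv} cannot be lowered.

\begin{prop}
For every $N\ge1$, every integer is the charge of a connection of rank $N$ and finite action.
\end{prop}
\begin{proof}
Let $s$ be the unilateral shift in the Hermite basis of $L^2(\rr)$ and let $q$ be the projection onto the first basis vector. Consider a weighted shift of any step whose weights are a symbol of order $r$ in the basis index. Its commutator with the creation or the annihilation operator is an operator of the same type, of order $r-\frac12$. Hence all iterated commutators of $s$ with these two operators are bounded. It follows that
\[
S:=s\otimes q+1\otimes(1-q)
\]
belongs to $\cB$. It is an isometry of index $-1$.

Let $U$ be the direct sum of $1_{N-1}$ and a power of $S$ or of $S^*$, and put
\[
A_\mu:=\tfrac12\big(U\,\pa_\mu U^*-(\pa_\mu U)U^*\big).
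\]
Since $U$ is unitary modulo $\cS$, we have $\na_\mu U\in\cS$. So $U$ is a trivialisation at infinity. Its index is arbitrary, and Proposition \ref{p:index} applies.
\end{proof}

In particular, isometries alone do not suffice in \eqref{eq:schwarz}, since they account for only one sign of the charge.

\begin{prop}
There is a connection of rank one and finite action with the following property. If $U$ is any trivialisation at infinity and $r<2$, then some $\na_\mu\na_\nu U$ does not belong to $L^r$.
\end{prop}
\begin{proof}
Let $\eta_1,\eta_2,\dots$ be translates of a nonzero function in $C_c^\infty(\rr^2)$ with disjoint supports. Let $(t_j)$ be a real sequence which lies in $\ell^2$ but in no $\ell^r$ with $r<2$. Put $A_1:=i\sum_jt_j|\eta_j\rangle\langle\eta_j|$ and $A_2=A_3=A_4:=0$.

The $p_\mu$ are differential operators, so every derivative of $A_1$ is an orthogonal sum of the $t_j$ times unitary conjugates of one finite rank operator. Hence $A_1$ is smooth and the action is finite. The finite rank operator occurring in $F_{21}=\pa_2A_1$ is nonzero because $p_2$ has no eigenvectors. So $F_{21}\notin L^r$ for $r<2$, and the claim follows from the first formula in the proof of Proposition \ref{p:index}.
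\end{proof}

\section{Appendix II: Smooth operators}
Here we prove the facts about $\cB$ that were used above. All of them apply to matrices entry by entry. We rely on the following theorem, which combines results of Calder\'on--Vaillancourt, Beals and Cordes, see \cite{Cor79}. Weyl quantisation is an isomorphism of Fr\'echet spaces from $C_b^\infty(\rr^4)$, the space of smooth functions bounded together with all their derivatives, onto $\cB$.

\begin{lemma}\label{l:ideal}
The space $\cS$ is a $*$-ideal in $\cB$ which is stable under the $\pa_\mu$. It contains every smooth operator of finite rank.
\end{lemma}
\begin{proof}
The Schwartz functions are the smooth vectors of $V$. The identity $V_ya\eta=\alpha_y(a)V_y\eta$ shows that they are preserved by each $a\in\cB$, and they are also preserved by the $p_\mu$. This gives the first claim. If $a\in\cB$ has finite rank, then its range equals the image of the dense subspace of Schwartz functions, and likewise for $a^*$. So $a\in\cS$.
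\end{proof}

\begin{lemma}\label{l:decay}
For Schwartz functions $\eta,\zeta\in\cF$, $a\in\cB$ and $k\ge0$,
\[
|\inn{\eta_{z'},a\zeta_z}|\le C_{k,\eta,\zeta}\,\|a\|_{C^k}\,(1+|z-z'|)^{-k}.
\]
\end{lemma}
\begin{proof}
We have $(x_\mu-z_\mu)\zeta_z=(x_\mu\zeta)_z$, and therefore
\[
(z'_\mu-z_\mu)\inn{\eta_{z'},a\zeta_z}=\inn{\eta_{z'},[x_\mu,a]\zeta_z}-\inn{(x_\mu\eta)_{z'},a\zeta_z}+\inn{\eta_{z'},a(x_\mu\zeta)_z}.
\]
Since $[x_\mu,a]=i\sum_\nu\theta_{\mu\nu}\pa_\nu a$, the result follows by induction on $k$.
\end{proof}

\begin{lemma}\label{l:ascoli}
A sequence in $\cB$ which is bounded in every norm $\|\cdot\|_{C^k}$ has a subsequence converging $*$-strongly, with all derivatives, to an element of $\cB$.
\end{lemma}
\begin{proof}
Call the sequence $(a_j)$. For a Schwartz function $\eta$ the vectors $p_\mu a_j\eta=a_jp_\mu\eta-i(\pa_\mu a_j)\eta$ are bounded. As $h$ has compact resolvent, $(a_j\eta)$ is relatively compact. The same holds for all derivatives and their adjoints, so a diagonal argument gives a subsequence along which all of these converge strongly. The uniform Taylor estimates for $y\mapsto\alpha_y(\pa^\beta a_j)$ pass to the limit. They show that the limit is smooth and has the expected derivatives.
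\end{proof}

The following criterion is a special case of the correspondence theory of \cite{Wer84}.

\begin{lemma}\label{l:compact}
If $a\in\cB$ and $\alpha_z(a)\to0$ in the weak operator topology as $z\to\infty$, then $a$ is compact.
\end{lemma}
\begin{proof}
Let $f\in C_b^\infty(\rr^4)$ be the symbol of $a$. Operators with Schwartz symbols are of trace class, so $f*\varphi$ vanishes at infinity for every Schwartz function $\varphi$. By uniform continuity, $f$ and all its derivatives vanish at infinity. Thus $f$ is a limit in $C_b^\infty(\rr^4)$ of compactly supported symbols, and $a$ is a norm limit of Hilbert--Schmidt operators.
\end{proof}

\begin{lemma}\label{l:density}
The space $\cS$ is dense in $H^1$. If $a\in\cB$ satisfies $a\in L^4$ and $\pa_\mu a\in L^2$ for all $\mu$, then $a$ is a limit of elements of $\cS$ in the norm $\|a\|_4+\sum_\mu\|\pa_\mu a\|_2$.
\end{lemma}
\begin{proof}
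The matrix units of the Hermite basis belong to $\cS$, and their symbols span a dense subspace of the Schwartz space of $\rr^4$. This proves the first claim. Since $L^2\subset L^4$ continuously, it also proves the second claim when $a\in H^1$.

In general $\|\alpha_y(a)-a\|_2\le|y|\sum_\mu\|\pa_\mu a\|_2$, so $a-e^{t\Delta}a\in H^1$. As $t\to\infty$ the contractions $e^{t\Delta}$ tend to zero strongly on $L^2$, and by density also on $L^4$. Hence $a-e^{t\Delta}a\to a$ in the stated norm.
\end{proof}

\end{document}
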